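# Minimax rates for the classification of diffusion paths with rough drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax excess risk for classifying $d$-dimensional diffusion paths with bounded nonlinear drifts from $n$ labelled trajectories. Suppose that the two drifts have Hölder smoothness $s\ge0$ and that their difference has smoothness $\gamma\ge s$. Under a separation condition, the minimax excess risk has the exact order $n^{-2\gamma/(2\gamma+d)}+n^{-2(s+1)/(2s+d)}$. Classification is therefore not governed by the accuracy of drift estimation. In dimensions one and two the smoothness of the individual drifts plays no role, and rates arbitrarily close to $1/n$ hold over classes on which neither drift has a uniformly consistent estimator. A second regime appears from dimension three on. Without separation the rate is the square root of the one above, up to a logarithmic factor in the second regime. The proofs combine a multiscale density bound for the log-likelihood ratio, which yields the margin condition, with error bounds in a negative Sobolev norm.

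## 1 Introduction

In supervised classification a decision rule is learned from $n$ labelled examples. It is judged by its excess risk, the amount by which its error probability exceeds the smallest possible one; see Devroye, Györfi and Lugosi (1996) [6]. Mammen and Tsybakov (1999) [15] and Audibert and Tsybakov (2007) [1] showed that the excess risk decays faster than the estimation error when a *margin condition* holds, that is, when the posterior probability is rarely close to $1/2$.

For trajectories of stochastic differential equations, the study of this problem goes back to Cadre (2013) [3]. For scalar diffusions with bounded drifts of smoothness $s$, Denis, Dion-Blanc, Ella-Mintsa and Tran (2024) [5] obtain the rate $n^{-s/(2s+1)}$ up to a subpolynomial factor, and Ella-Mintsa (2025) [7] gives a lower bound of this order. Zhao, Fan and Liu (2026) [22] reach $n^{-s/(2s+d)+\varepsilon}$ in dimension $d$.

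Fast rates, of order $n^{-2s/(2s+1)}$ up to logarithms, were proved by Gadat, Gerchinovitz and Marteau (2020) [11] for Gaussian white noise. Meng and Reiß (2026) [16] proved them for scalar Ornstein–Uhlenbeck processes with time-dependent coefficients, by a spectral analysis of a Gaussian quadratic form. Ella-Mintsa (2026) [8] states the rate $n^{-2s/(2s+1)}\log^4n$, with a lower bound of order $n^{-2s/(2s+1)}$, for compactly supported scalar drifts. The scope of the Malliavin calculus argument used there is questioned in [16].

In all these results the classification rate is the drift estimation rate or its square, and all the fast rates are one-dimensional. We ask whether fast rates hold for nonlinear diffusions in every dimension, and whether the square of the estimation rate is really the limit. The model is
$$dX_t=b_Y(X_t)\,dt+dW_t,\qquad X_0=0,\quad t\in[0,T],\tag{1.1}$$
where $W$ is a $d$-dimensional Brownian motion and $Y\in\{0,1\}$ is the label. The drifts $b_0,b_1$ have smoothness $s\ge0$, where $s=0$ means bounded and measurable. Their difference $a=b_1-b_0$ has smoothness $\gamma\ge s$. The case $\gamma>s$ describes two populations in the same irregular environment that differ by a smoother force.

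Our main result, Theorem 3.6, states that under a separation condition the minimax excess risk has the exact order
$$n^{-2\kappa},\qquad \kappa:=\min\Big\{\frac{\gamma}{2\gamma+d},\ \frac{s+1}{2s+d}\Big\}.\tag{1.2}$$
For $\gamma=s$ this is the square of the estimation rate $n^{-s/(2s+d)}$, in every dimension and without logarithms. For $\gamma>s$ it is polynomially faster than that square. If $d\le2$, the rate does not depend on $s$ at all. If $d\ge3$, it improves with $\gamma$ until $\gamma=d(s+1)/(d-2)$ and is constant afterwards. Theorem 4.1 shows that without separation the exponent is $\kappa$.

The margin condition is derived from the model. It holds with exponent one when $|a|^{-q}$ is suitably integrable for some $q>1+1/(\gamma\wedge1)$ (Proposition 3.2). For Lipschitz $a$ the threshold is $q=2$, and it cannot be lowered when $d\ge2$ (Example 3.4). The proof starts from the one-step Gaussian approximation of Fournier and Printems (2010) [10] and iterates it over dyadic time scales. Bally (2006) [2] used a related iteration for lower bounds on densities.

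The gain over drift estimation has a simple source. The mean drift enters the log-likelihood ratio only through a time integral along the path, and this integral gains one derivative. We use this through the Itô–Tanaka trick; see Flandoli, Gubinelli and Priola (2010) [9]. The mean drift then has to be estimated only in a Sobolev norm of order $-1$. The exponent $(s+1)/(2s+d)$ is known for such weak norms in density estimation; see Niles-Weed and Berthet (2022) [17]. The idea that a smooth difference of two rough functions is easier to estimate than either function comes from the theory of heterogeneous treatment effects; see Gao and Han (2020) [13] and Kennedy, Balakrishnan, Robins and Wasserman (2024) [14].

We assume continuous observation, unit diffusion matrix and bounded time-homogeneous drifts, and the classifier is tuned with the smoothness parameters. In particular, our theorems do not contain those of [16], whose drifts are unbounded and depend on time.

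Section 2 sets up the model and the classifier. Sections 3 and 4 state the results with and without separation. The proofs are in Section 5, and three analytic lemmas are collected in Section 6.

## 2 The diffusion classification problem

### 2.1 The diffusion classification model

Let $Y\sim\mathrm{Ber}(1/2)$ be independent of $W$ and let $X$ solve (1.1). We observe a sample $\mathcal S_n$ of $n$ independent copies of $(X,Y)$. For a bounded Borel drift $b$, the equation has a unique weak solution, which is strong Markov. Its law $\mathbb P_b$ has the density
$$p_b(X)=\exp\Big(\int_0^Tb(X_t)\cdot dX_t-\frac12\int_0^T|b(X_t)|^2dt\Big)$$
with respect to the Wiener measure $\mathbb W$. Put
$$a:=b_1-b_0,\qquad m:=\tfrac12(b_0+b_1).$$
The log-likelihood ratio is
$$\ell:=\log\frac{p_{b_1}}{p_{b_0}}(X)=\int_0^Ta(X_t)\cdot dX_t-\int_0^T(a\cdot m)(X_t)\,dt.\tag{2.1}$$
The posterior probability is $\eta(X)=(1+e^{-\ell})^{-1}$ and the Bayes classifier is $\Phi^*=\mathbf 1(\ell\ge0)$. A classifier $\Phi$ has the excess risk
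$$\mathcal E(\Phi)=\frac12\int|p_{b_1}-p_{b_0}|\,\mathbf 1(\Phi\ne\Phi^*)\,d\mathbb W=\mathbb E_X\big[\tanh(|\ell|/2)\,\mathbf 1(\Phi\ne\Phi^*)\big],\tag{2.2}$$
where $\mathbb P_X=(\mathbb P_{b_0}+\mathbb P_{b_1})/2$. For a set $\mathcal C$ of drift pairs, the minimax excess risk is
$$\mathcal E_n^*(\mathcal C):=\inf_{\widehat\Phi}\ \sup_{(b_0,b_1)\in\mathcal C}\mathbb E_{\mathcal S_n}\big[\mathcal E(\widehat\Phi)\big].$$

For $s>0$, let $\|f\|_{C^s}$ be the maximum of the supremum norms of the derivatives of $f$ of order at most $\lceil s\rceil-1$ and of the $(s-\lceil s\rceil+1)$-Hölder seminorms of the highest ones. For a Borel function put $\|f\|_{C^0}:=\sup|f|$.

**Assumption 2.1.** The parameters satisfy $0\le s\le\gamma$, $\gamma>0$ and $R>0$, and the drift pair belongs to
$$\mathcal B:=\big\{(b_0,b_1):\ \|b_0\|_{C^s}\le R,\ \|b_1\|_{C^s}\le R,\ \|b_1-b_0\|_{C^\gamma}\le R\big\}.$$

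This assumption is in force throughout. Note that $\kappa<1/2$, and that $\kappa=\gamma/(2\gamma+d)$ if and only if $(d-2)\gamma\le d(s+1)$.

### 2.2 The two-scale plug-in classifier

We use the first $n':=\lceil n/4\rceil$ paths of each class. If a class has fewer paths, the classifier returns $0$. By Hoeffding's inequality this has probability at most $2e^{-n/8}$, which is negligible in all our bounds. In the analysis of the classifier we condition on the training labels and exclude this event.

For $k\in\mathbb Z^d$ put
$$U_k:=k+[0,1)^d,\qquad w_k:=e^{-|k|^2/(2T)},\qquad N_k:=n'w_k.$$
The number $N_k$ is the effective sample size in $U_k$. Tuning a procedure to a local sample size is a device used by Gadat, Klein and Marteau (2016) [12] for nearest neighbours.

If $N_k<1$, we set $\hat a=\hat m=0$ on $U_k$. Otherwise, let $1/h$ and $1/H$ be the largest powers of two not exceeding $N_k^{1/(2s+d)}$ and $N_k^{1/(2\gamma+d)}$, respectively. Then $h\le H\le1$. The dyadic subcubes of $U_k$ of side $h$ are called *fine*, and those of side $H$ are called *coarse*.

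For a cube $Q$, let $\phi_Q$ be the column vector formed by a basis of the polynomials of degree less than $\lceil\gamma\rceil$, orthonormal for the uniform distribution on $Q$ and extended by zero. With the paths $X^1,\dots,X^{n'}$ of class $i$, define for each fine cube
$$\hat G_Q:=\frac1{N_kh^d}\sum_{u=1}^{n'}\int_{T/2}^T(\phi_Q\phi_Q^\top)(X^u_t)\,dt,\qquad \hat Z_Q:=\frac1{N_kh^d}\sum_{u=1}^{n'}\int_{T/2}^T\phi_Q(X^u_t)\,(dX^u_t)^\top .$$
On $Q$ we set
$$\tilde b_i:=\hat Z_Q^\top\hat G_Q^{-1}\phi_Q\ \mathbf 1(\hat G_Q\succeq\lambda_kI),\qquad\lambda_k:=e^{-C_0(1+|k|)},$$
with the constant $C_0=C_0(d,T,R)$ of Lemma 6.2. This is a local version of the least squares estimator of Comte and Genon-Catalot (2020) [4].

**Definition 2.2.** Let $\Pi_H$ be the $L^2(dx)$-projection onto the functions that are polynomials of degree less than $\lceil\gamma\rceil$ on each coarse cube. Put
$$\hat m:=\tfrac12(\tilde b_0+\tilde b_1),\qquad\hat a:=\Pi_H(\tilde b_1-\tilde b_0).$$
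The *two-scale plug-in classifier* is $\widehat\Phi:=\mathbf 1(\hat\ell\ge0)$, where $\hat\ell$ is given by (2.1) with $(\hat a,\hat m)$ in place of $(a,m)$.

Thus the mean drift is kept at the fine resolution, and only the difference is smoothed further.

### 2.3 Excess risk decomposition and the margin condition

The error in the log-likelihood ratio is
$$\delta:=\hat\ell-\ell=\int_0^Tf(X_t)\cdot dX_t-\int_0^Tg(X_t)\,dt,\qquad f:=\hat a-a,\quad g:=\hat a\cdot\hat m-a\cdot m.\tag{2.3}$$
Since $\widehat\Phi\ne\Phi^*$ forces $|\ell|\le|\delta|$, formula (2.2) gives
$$\mathbb E_{\mathcal S_n}\big[\mathcal E(\widehat\Phi)\big]\le\frac14\sum_{i=0,1}\mathbb E_{\mathcal S_n,b_i}\big[|\ell|\,\mathbf 1(|\ell|\le|\delta|)\big].\tag{2.4}$$
The right-hand side depends on the size of $\delta$ and on the mass of $\ell$ near zero. The latter is measured by the *margin condition with exponent $\alpha$*:
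$$\mathbb P_X\big(|\eta(X)-\tfrac12|\le\varepsilon\big)\le C\varepsilon^\alpha,\qquad\varepsilon>0.\tag{2.5}$$

**Notations.** Constants $c,C>0$ may depend on the fixed parameters, such as $d,T,s,\gamma,R$ and integrability exponents. They never depend on $n$, $k$ or the drift pair. The symbol $\Lambda$ stands for a positive quantity bounded by $e^{C(1+|k|)}$, and may change from line to line. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$ and $\|Z\|_{(p)}:=(\mathbb E|Z|^p)^{1/p}$. We put $\gamma_1:=\gamma\wedge1$ and
$$\omega(h):=1\ \ (d=1),\qquad\omega(h):=\log(e/h)\ \ (d=2),\qquad\omega(h):=h^{2-d}\ \ (d\ge3).$$

Let $K$ be the convolution kernel of $(1-\Delta)^{-1}$ on $\mathbb R^d$. We use the classical bounds (Stein [20], Chapter V)
$$|K(x)|+|\nabla K(x)|\le C|x|^{1-d}e^{-|x|/2},\qquad\|K*g\|_{W^{2,p}}\le C\|g\|_p\quad(1<p<\infty).\tag{2.6}$$
Define $\|g\|_{-1,p}:=\|K*g\|_{W^{1,p}}$. By (2.6) and duality, with $1/p+1/p'=1$,
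$$\|g\|_{-1,p}\le C\sup\Big\{\int g\psi:\ \|\psi\|_{W^{1,p'}}\le1\Big\}\le C\|g\|_p.\tag{2.7}$$

## 3 Results in the separated case

**Assumption 3.1.** For some $q,M>0$, the drift pair belongs to
$$\mathcal B_{q,M}:=\Big\{(b_0,b_1)\in\mathcal B:\ \int_{\mathbb R^d}|a(x)|^{-q}e^{-|x|}\,dx\le M\Big\}.$$

The critical exponent is
$$q_*:=1+1/\gamma_1.$$
If $|a|$ is bounded away from zero, the integral is finite for every $q$. If $\gamma\ge1$, then $q_*=2$. In this case a value $q>q_*$ still allows nondegenerate zeros of $a$ when $d\ge3$, but it excludes zeros when $d\le2$.

**Proposition 3.2.** Let $\alpha\in(0,1]$ and $q>\alpha q_*$. For every pair in $\mathcal B_{q,M}$, both classes $i$ and every interval $I$,
$$\mathbb P_{b_i}(\ell\in I)\le C|I|^\alpha.$$
In particular, $\ell$ has a density bounded by $C$ if $q>q_*$.

For $\varepsilon\le1/4$, the inequality $|\eta-\frac12|\le\varepsilon$ implies $|\ell|\le8\varepsilon$. This gives the following consequence.

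**Corollary 3.3.** If $q>q_*$, the margin condition (2.5) holds with $\alpha=1$, uniformly over $\mathcal B_{q,M}$.

No regularity of the individual drifts is needed here. The next example is a nonlinear counterpart of the rank-two example in [16].

**Example 3.4 (the threshold $q_*=2$ cannot be lowered).** Let $d\ge2$ and $r=(x_1^2+x_2^2)^{1/2}$. Choose a smooth positive function $\vartheta$ with $\vartheta(r)=1$ for $r\le1$ and $\vartheta(r)=1/r$ for $r\ge2$. Take $m=0$ and $a(x)=c_0\vartheta(r)(x_2,x_1,0,\dots,0)$. For small $c_0>0$ the pair lies in $\mathcal B$, and the integral in Assumption 3.1 is finite for every $q<2$.

On paths that stay in $\{r<1\}$, Itô's formula gives $\ell=c_0X_T^1X_T^2$. The density of planar Brownian motion killed on leaving the unit disc is bounded below near the origin. Moreover,
$$\frac{d\mathbb P_X}{d\mathbb W}\ge\sqrt{p_{b_0}p_{b_1}}=\exp\Big(-\frac18\int_0^T|a(X_t)|^2dt\Big)\ge c.$$
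Hence $\mathbb P_X(|\ell|\le\varepsilon)\ge c\,\varepsilon\log(1/\varepsilon)$ for small $\varepsilon$, and (2.5) fails for $\alpha=1$.

The next lemma bounds the two error functions in (2.3). It does not use separation.

**Lemma 3.5.** For every integer $p\ge2$ and every $k\in\mathbb Z^d$, uniformly over $\mathcal B$,
$$\Big(\mathbb E\|f\mathbf 1_{U_k}\|_p^p+\mathbb E\|g\mathbf 1_{U_k}\|_{-1,p}^p\Big)^{1/p}\le\Lambda N_k^{-\kappa}.$$

We can now state the main result. Its condition on $M$ only makes the class nontrivial, since $\mathcal B_{q,M}$ is empty when the reverse strict inequality holds.

**Theorem 3.6 (Minimax excess risk, separated case).** Let $d\ge1$, $q>q_*$ and $M>R^{-q}\int e^{-|x|}dx$. For all $n\ge1$,
$$c\,n^{-2\kappa}\le\mathcal E_n^*(\mathcal B_{q,M})\le\sup_{\mathcal B_{q,M}}\mathbb E_{\mathcal S_n}\big[\mathcal E(\widehat\Phi)\big]\le C\,n^{-2\kappa},$$
where $\kappa$ is given by (1.2) and $\widehat\Phi$ is the classifier of Definition 2.2.

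For comparison, separation does not make the drifts easier to estimate.

**Proposition 3.7.** Under the hypotheses of Theorem 3.6, with $\Omega:=[2,3]\times[0,1]^{d-1}$ and $i\in\{0,1\}$,
$$\inf_{\hat b_i}\ \sup_{\mathcal B_{q,M}}\mathbb E\int_\Omega|\hat b_i-b_i|^2dx\ge c\,n^{-2s/(2s+d)}.$$

**Remark 3.8 (Comparison with drift estimation).** If $\gamma>s$, then $\kappa>s/(2s+d)$. The optimal excess risk is then polynomially smaller than the squared $L^2$ risk of any drift estimator. For $s=0$ that risk does not even tend to zero. Nevertheless, the excess risk is of order $n^{-\gamma/(\gamma+1)}$ when $d=2$, and of order $n^{-2/3}$ when $d=3$ and $\gamma\ge3$.

The proof shows that the first exponent in (1.2) cannot be improved even if $m$ is known. For $d\ge3$, the second cannot be improved even if $a$ is known and constant.

**Remark 3.9.** Proposition 3.2 and its conditional version (5.3) hold at every threshold. The upper bound therefore extends to known unequal class probabilities, after the log-odds are added to $\ell$ and $\hat\ell$ and $n'$ is adjusted.

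## 4 Results in the non-separated case

The classifier $\widehat\Phi$ does not depend on $q$ or $M$. It remains optimal, up to at most a logarithmic factor, when separation is dropped.

**Theorem 4.1 (Minimax excess risk, non-separated case).** For all $n\ge2$,
$$\sup_{\mathcal B}\mathbb E_{\mathcal S_n}\big[\mathcal E(\widehat\Phi)\big]\le Cn^{-\kappa},\qquad
\mathcal E_n^*(\mathcal B)\ge\begin{cases}c\,n^{-\kappa},&(d-2)\gamma\le d(s+1),\\ c\,n^{-\kappa}(\log n)^{-\lceil\gamma\rceil-5},&(d-2)\gamma>d(s+1).\end{cases}$$
Moreover, for small $a_0>0$, the lower bound $c\,n^{-\gamma/(2\gamma+d)}$ holds over the pairs in $\mathcal B$ that satisfy $|a(x)|\ge a_0$ for all $|x|\ge d+4$.

The last statement marks a difference from the Gaussian models in [11, 16], where separation is expressed through a norm of the drift difference. For nonlinear drifts, a lower bound on such a norm does not give the fast rate. We do not know the exact power of the logarithm in the second regime.

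Weaker integrability gives intermediate upper bounds.

**Proposition 4.2.** If $\alpha\in(0,1]$ and $q>\alpha q_*$, then $\sup_{\mathcal B_{q,M}}\mathbb E_{\mathcal S_n}[\mathcal E(\widehat\Phi)]\le Cn^{-(1+\alpha)\kappa}$.

## 5 Proof Strategy and Key Lemmas

Section 5.1 bounds the conditional law of $\ell$ and proves Proposition 3.2. Section 5.2 proves Lemma 3.5. Section 5.3 combines the two by splitting $\delta$ in time and space. Section 5.4 reduces all lower bounds to one expectation under the Wiener measure, which is evaluated in Section 5.5.

### 5.1 Distribution of the log-likelihood ratio

Fix a class $i$, write $\mathbb P=\mathbb P_{b_i}$, and let $(\mathcal F_t)$ be the filtration of $X$. Then $\ell=\ell_T$ for the process
$$\ell_t=\int_0^ta(X_r)\cdot dW_r\pm\frac12\int_0^t|a(X_r)|^2dr,$$
where the sign depends on $i$. Fix $\theta\in(0,\gamma_1/2)$ and put $\nu:=\theta+\frac12<1$. Define
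$$t_l:=T(1-2^{-l}),\qquad A_l:=\{|a(X_{t_l})|\ge2^{-l\theta}\},\qquad A_{j,l}:=\bigcap_{j\le r\le l}A_r\quad(l\le\infty).$$

**Lemma 5.1.** For $j\ge1$, almost surely and for all intervals $I$,
$$\mathbb P(A_{j,\infty},\ \ell\in I\mid\mathcal F_{t_j})\le C2^{j\nu}|I|.$$

*Proof.* Let $\varphi_v$ be the $N(0,v^2)$ density and $v_l:=|a(X_{t_l})|\sqrt{T-t_l}$. For $z\in\mathbb R$ and $l\ge j$ put
$$\Psi_l(z):=\mathbf 1_{A_{j,l}}\,\varphi_{v_l}(\ell_{t_l}-z).$$
Then $\Psi_l(z)\le C2^{l\nu}$. Let $\varrho:=(\gamma_1/2-\theta)/3>0$. We claim that, for all $l\ge j$ exceeding a constant $l_0$,
$$\mathbb E[\Psi_{l+1}(z)\mid\mathcal F_{t_l}]\le(1+C2^{-l\varrho})\Psi_l(z)+C2^{-l}.\tag{5.1}$$

Work on $A_{j,l}$, conditionally on $\mathcal F_{t_l}$, and put $v:=v_l/\sqrt2\ge c2^{-l\nu}$. Define $y$, $e_1$ and $e_2$ by
$$y:=\ell_{t_l}+a(X_{t_l})\cdot(W_{t_{l+1}}-W_{t_l})-z,\qquad\ell_{t_{l+1}}-z=y+ve_1,\qquad v_{l+1}=v(1+e_2).$$
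The variable $y$ is conditionally $N(\ell_{t_l}-z,v^2)$. Therefore
$$\mathbb E[\varphi_v(y)\mid\mathcal F_{t_l}]=\varphi_{v_l}(\ell_{t_l}-z).\tag{5.2}$$

The drift is bounded and $a$ is $\gamma_1$-Hölder. Hence, for $r\in[t_l,t_{l+1}]$ and every $p$, the conditional $L^p$ norm of $a(X_r)-a(X_{t_l})$ is at most $C2^{-l\gamma_1/2}$. By the Burkholder–Davis–Gundy (BDG) inequality, that of $ve_1$ is at most $C2^{-l(1+\gamma_1)/2}$. So $e_1$ and $e_2$ both have conditional $L^p$ norm at most $C2^{-3l\varrho}$.

Take $p\ge2/\varrho$. By Markov's inequality, the event $\{|e_1|\vee|e_2|>2^{-2l\varrho}\}$ has conditional probability at most $C2^{-2l}$. Since $\Psi_{l+1}\le C2^l$, this event contributes at most $C2^{-l}$ to (5.1).

Outside this event there are two cases. If $|y|\le lv$, then
$$\frac{\varphi_{v_{l+1}}(y+ve_1)}{\varphi_v(y)}=\frac1{1+e_2}\exp\Big(\frac{(y/v)^2}2-\frac{(y/v+e_1)^2}{2(1+e_2)^2}\Big)\le\exp(Cl^22^{-2l\varrho})\le1+C2^{-l\varrho}.$$
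If $|y|>lv$, then $\varphi_{v_{l+1}}(y+ve_1)\le Cv^{-1}e^{-l^2/8}\le C2^{-l}$. Together with (5.2), this proves (5.1).

Iterating (5.1) gives $\mathbb E[\Psi_l(z)\mid\mathcal F_{t_j}]\le C2^{j\nu}$ for all $l\ge j$ and all $z$. Let $I$ be open. Since $v_l\to0$ and $\ell_{t_l}\to\ell$,
$$\liminf_{l\to\infty}\int_I\Psi_l(z)\,dz\ge\mathbf 1_{A_{j,\infty}}\mathbf 1_I(\ell).$$
Fatou's lemma gives the bound for $I$. Applying it to rational endpoints and a regular conditional distribution gives it for all intervals simultaneously. ∎

Let $V_{k,l}$ be the event that $X$ meets the closure of $U_k$ during $[0,t_l]$.

**Lemma 5.2.** For $l\ge1$ we have $\mathbb P(V_{k,l})\le\Lambda w_k$. Under Assumption 3.1, we also have
$$\mathbb P(A_l^c)\le C2^{-l\theta q},\qquad\mathbb P(V_{k,l}\cap A_l^c)\le\Lambda w_k2^{-l\theta q}.$$

*Proof.* For $k\ne0$, the event $V_{k,l}$ implies $\max_{t\le T}W_t\cdot k/|k|\ge|k|-\sqrt d-RT$. The reflection principle gives the first bound.

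The set $B:=\{|a|<2^{-l\theta}\}$ satisfies $\int_Be^{-|y|}dy\le M2^{-l\theta q}$. Since $t_l\ge T/2$, Lemma 6.1 gives the bound on $\mathbb P(A_l^c)$.

For the last bound, split $B$ into the part $B'$ within distance one of $U_k$ and the rest $B''$. By Lemma 6.2(a), $\mathbb P(X_{t_l}\in B')\le\Lambda w_k2^{-l\theta q}$. For $x$ in the closure of $U_k$, $y\in B''$ and $t\le T$, Lemma 6.1 bounds the transition density by $Ce^{-|x-y|^2/(4T)}\le\Lambda e^{-|y|}$. The strong Markov property at the hitting time of the closure of $U_k$ then gives
$$\mathbb P(V_{k,l},\ X_{t_l}\in B'')\le\mathbb P(V_{k,l})\,\Lambda2^{-l\theta q}.\qquad∎$$

*Proof of Proposition 3.2.* Since $q>\alpha(1+1/\gamma_1)$, we can choose $\theta$ so close to $\gamma_1/2$ that $\theta q>\alpha\nu$.

By Lemma 5.2 and the Borel–Cantelli lemma, only finitely many of the events $A_l$ fail. Up to a null set, the sample space is therefore the disjoint union of $A_{j,\infty}$ and the events $A_l^c\cap A_{l+1,\infty}$, $l\ge j$. Apply Lemma 5.1 at the times $t_j$ and $t_{l+1}$, and use $1\wedge x\le x^\alpha$. This gives
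$$\mathbb P(\ell\in I\mid\mathcal F_{t_j})\le C|I|^\alpha\,\mathbb E[D_j\mid\mathcal F_{t_j}],\qquad D_j:=2^{j\nu\alpha}+\sum_{l\ge j}2^{l\nu\alpha}\mathbf 1_{A_l^c}.\tag{5.3}$$
By Lemma 5.2, $\mathbb ED_1\le C$. Taking expectations in (5.3) with $j=1$ completes the proof. ∎

### 5.2 Control of the estimation error

*Proof of Lemma 3.5.* If $N_k<1$, then $f$ and $g$ are bounded on $U_k$ by a constant, and the claim follows from (2.7). So assume $N:=N_k\ge1$. The choice of $h$ and $H$ gives
$$h^{-d}\le N,\qquad H^\gamma+(NH^d)^{-1/2}+h^{s+\gamma_1}+\sqrt{\omega(h)/N}\le CN^{-\kappa}.\tag{5.4}$$
For the third term when $\gamma<1$, use $h^{s+\gamma}\le H^\gamma$. For the last term, use $\omega(h)/N\le N^{-2(s+1)/(2s+d)}$ if $d\ge3$, and $\kappa<1/2$ if $d\le2$.

All functions below are restricted to $U_k$. In Steps 1–3 we fix a class and a coordinate, and write $b$, $\tilde b$ and $W$ for this coordinate of the drift, its estimator and the noise. Let $\rho:=\bar\rho/w_k$, where $\bar\rho$ is the occupation density of this class on $[T/2,T]$. By Lemma 6.2,
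$$2\lambda_k\le\rho\le\Lambda,\qquad\|\nabla\rho\|_{L^p(U_k)}\le\Lambda.\tag{5.5}$$

*Step 1: decomposition of $\tilde b$.* For a fine cube $Q$, write $\hat Z_Q=\hat B_Q+\Xi_Q$ with
$$\hat B_Q=\frac1{Nh^d}\sum_u\int_{T/2}^T(\phi_Qb)(X^u_t)\,dt,\qquad\Xi_Q=\frac1{Nh^d}\sum_u\int_{T/2}^T\phi_Q(X^u_t)\,dW^u_t.$$
Put
$$G_Q:=\mathbb E\hat G_Q=h^{-d}\int_Q\phi_Q\phi_Q^\top\rho\succeq2\lambda_kI,\qquad B_Q:=\mathbb E\hat B_Q.$$
On $Q$ we have $\tilde b-b=\beta+\xi+\zeta$, where
$$\beta:=\phi_Q^\top G_Q^{-1}B_Q-b,\qquad\xi:=\phi_Q^\top G_Q^{-1}\Xi_Q,$$
$$\zeta:=\phi_Q^\top\big(\hat G_Q^{-1}\mathbf 1(\hat G_Q\succeq\lambda_kI)-G_Q^{-1}\big)\hat Z_Q+\phi_Q^\top G_Q^{-1}(\hat B_Q-B_Q).$$

*Step 2: the random terms.* Let $\tau_Q:=\int_{T/2}^T\mathbf 1_Q(X_t)\,dt$. The Markov property and Lemma 6.2(c) give Kac's moment bound
$$\mathbb E\tau_Q^p\le p!\,(Ch^d\omega(h))^{p-1}\,\mathbb E\tau_Q,\qquad\text{and here }\ \mathbb E\tau_Q\le\Lambda w_kh^d.\tag{5.6}$$
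The entries of $\hat G_Q$ and $\hat B_Q$ are sums of $n'$ independent terms, each bounded by $C\tau_Q^u/(Nh^d)$. Since $\omega(h)/N\le C$, Rosenthal's inequality yields
$$\|\hat G_Q-G_Q\|_{(p)}^p+\|\hat B_Q-B_Q\|_{(p)}^p\le\Lambda\big[(\omega(h)/N)^{p/2}+(\omega(h)/N)^{p-1}\big]\le\Lambda N^{-\kappa p}.$$
In the same way, $\hat\tau_Q:=(Nh^d)^{-1}\sum_u\tau_Q^u$ satisfies $\|\hat\tau_Q\|_{(p)}\le\Lambda$. The quadratic variation of $\Xi_Q$ is at most $C\hat\tau_Q/(Nh^d)\le C\hat\tau_Q$. Hence $\|\hat Z_Q\|_{(p)}\le\Lambda$ for every $p$.

In operator norm,
$$\big\|\hat G_Q^{-1}\mathbf 1(\hat G_Q\succeq\lambda_kI)-G_Q^{-1}\big\|\le\lambda_k^{-2}\|\hat G_Q-G_Q\|.$$
When the indicator is one, this is the resolvent identity. When it is zero, it holds because $\|\hat G_Q-G_Q\|\ge\lambda_k$. The Cauchy–Schwarz inequality now gives, for all $x\in U_k$,
$$\|\zeta(x)\|_{(p)}\le\Lambda N^{-\kappa},\qquad\|\tilde b(x)\|_{(p)}\le\Lambda.\tag{5.7}$$

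Next let $\psi\in L^1(U_k)$ be deterministic, and let $\bar\psi$ be equal on each fine cube to the average of $|\psi|$ over that cube. Then
$$\int\psi\xi=\frac1N\sum_u\int_{T/2}^TF(X_t^u)\,dW_t^u,\qquad F:=\sum_Q\Big(h^{-d}\int_Q\psi\phi_Q\Big)^\top G_Q^{-1}\phi_Q,$$
and $|F|\le\Lambda\bar\psi$. The quadratic variation is at most $\Lambda N^{-1}\sum_Q\hat\tau_Q\int_Q\bar\psi^2$. By the BDG and Minkowski inequalities,
$$\Big\|\int\psi\xi\Big\|_{(p)}\le\Lambda N^{-1/2}\|\bar\psi\|_2.\tag{5.8}$$

*Step 3: the bias.* On $Q$, the function $b+\beta$ is the $L^2(\rho)$-projection of $b$ onto the polynomials of degree less than $\lceil\gamma\rceil$. This projection has norm at most $\Lambda$ on $L^\infty(Q)$. Comparing $b$ with its Taylor polynomial, or with $0$ if $s=0$, gives $|\beta|\le\Lambda h^s$.

Moreover, $\int_Q\beta P\rho=0$ for every polynomial $P$ of degree less than $\lceil\gamma\rceil$. In $\int_Q\beta P\rho\,(\psi/\rho)$ we may therefore subtract the mean of $\psi/\rho$ over $Q$. The $L^1$ Poincaré inequality then gives
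$$\Big|\int_Q\beta P\psi\Big|\le\Lambda h^{s+1}\sup_Q|P|\int_Q|\nabla(\psi/\rho)|.\tag{5.9}$$

*Step 4: the function $f$.* We have
$$f=(\Pi_Ha-a)+\Pi_H(\tilde b_1-b_1)-\Pi_H(\tilde b_0-b_0),\qquad|\Pi_Ha-a|\le CH^\gamma.$$
For $x$ in a coarse cube $Q'$, the kernel of $\Pi_H$ is $y\mapsto H^{-d}\phi_{Q'}(x)^\top\phi_{Q'}(y)$. This is a polynomial on $Q'$, bounded by $CH^{-d}$. By (5.7) and (5.8),
$$\|\Pi_H\zeta(x)\|_{(p)}\le\Lambda N^{-\kappa},\qquad\|\Pi_H\xi(x)\|_{(p)}\le\Lambda(NH^d)^{-1/2}.$$
Summing (5.9) with $\psi=1$ over the fine cubes in $Q'$ gives
$$|\Pi_H\beta(x)|\le\Lambda h^{s+1}H^{-d}\int_{Q'}|\nabla\rho|.$$
By Jensen's inequality and (5.5), $\|\Pi_H\beta\|_p\le\Lambda h^{s+1}$. With (5.4), we obtain $(\mathbb E\|f\|_p^p)^{1/p}\le\Lambda N^{-\kappa}$ for every $p$.

*Step 5: the function $g$.* Write $g=f\cdot\hat m+a\cdot(\hat m-m)$. The first summand has the required bound in $L^p$, by Step 4, (5.7) and the Cauchy–Schwarz inequality. By (2.7), it has the same bound in $\|\cdot\|_{-1,p}$.

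The second summand is a finite linear combination of terms $a\zeta$, $a\beta$ and $a\xi$, where $a$ now denotes one coordinate. The term $a\zeta$ is covered by (5.7) and (2.7).

For $a\beta$, let $a_h$ be a mollification of $a$ at scale $h$. Then $|a-a_h|\le Ch^{\gamma_1}$ and $|\nabla a_h|\le Ch^{\gamma_1-1}$. For $\psi\in W^{1,p'}$, inequality (5.9) with $P=1$ gives
$$\Big|\int_{U_k}a\beta\psi\Big|\le\Lambda h^{s+\gamma_1}\int_{U_k}|\psi|+\Lambda h^{s+1}\int_{U_k}|\nabla(a_h\psi/\rho)|\le\Lambda h^{s+\gamma_1}\|\psi\|_{W^{1,p'}}.$$
In the last step we used $\int_{U_k}|\psi||\nabla\rho|\le\Lambda\|\psi\|_{p'}$. By (2.7) and (5.4), $\|a\beta\|_{-1,p}\le\Lambda N^{-\kappa}$.

For $a\xi$, fix $x\in\mathbb R^d$. Apply (5.8) with $\psi(y)=a(y)K(x-y)$, and with a partial derivative of $K$ in place of $K$. By (2.6), in each case
$$\bar\psi(y)\le C(h+|x-y|)^{1-d}e^{-|x-k|/2},\qquad\text{so}\qquad\|\bar\psi\|_2^2\le C\omega(h)e^{-|x-k|}.$$
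Integrating the $p$-th power of (5.8) over $x$ yields
$$\mathbb E\|a\xi\|_{-1,p}^p\le\Lambda(\omega(h)/N)^{p/2}\le\Lambda N^{-\kappa p}.\qquad∎$$

### 5.3 Proof of the upper bounds

We prove Proposition 4.2. Its case $\alpha=1$ is the upper bound in Theorem 3.6. The same argument with $\alpha=0$ and $D_j:=1$ gives the upper bound in Theorem 4.1. In that case (5.3) is trivial, no separation is used, and all conditions involving $q$ below are omitted.

Fix the class of the test path, and choose $\theta$ with $\theta q>\alpha\nu$. Since $\kappa<1/2$ and $\nu<1$, there is an integer $p>d\vee2$ such that
$$1-\frac2p>2\kappa,\qquad\theta q\Big(1-\frac2p\Big)>\alpha\nu,\qquad\varsigma:=\frac{1+\alpha}2\Big(1-\frac dp\Big)-\alpha\nu>0.\tag{5.10}$$

Write $\delta=\sum_{j\ge1}\sum_{k\in\mathbb Z^d}\delta_{jk}$, where
$$\delta_{jk}:=\int_{t_{j-1}}^{t_j}(f\mathbf 1_{U_k})(X_t)\cdot dX_t-\int_{t_{j-1}}^{t_j}(g\mathbf 1_{U_k})(X_t)\,dt.$$
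Given the sample, $\delta_{jk}$ is $\mathcal F_{t_j}$-measurable. It vanishes outside $V_{k,j}$. Lemma 6.3, applied conditionally on the sample, and Lemma 3.5 give
$$\|\delta_{jk}\|_{(p)}\le\Lambda\,2^{-j(1-d/p)/2}(nw_k)^{-\kappa}.\tag{5.11}$$

Let $c_{jk}:=c\,j^{-2}(1+|k|)^{-d-1}$, normalised to have sum one. If $|\ell|\le|\delta|$, then $|\ell|\le|\delta_{jk}|/c_{jk}$ for at least one pair $(j,k)$. For each pair, condition on the sample and on $\mathcal F_{t_j}$, and apply (5.3). This gives
$$\mathbb E\big[|\ell|\,\mathbf 1(|\ell|\le|\delta|)\big]\le C\sum_{j,k}c_{jk}^{-2}\,\mathbb E\big[|\delta_{jk}|^{1+\alpha}D_j\big].\tag{5.12}$$

We have $V_{k,j}\subset V_{k,l}$ for $l\ge j$. Hölder's inequality, Lemma 5.2 and (5.10) therefore yield
$$\begin{aligned}\mathbb E\big[|\delta_{jk}|^{1+\alpha}D_j\big]&\le\|\delta_{jk}\|_{(p)}^{1+\alpha}\Big(2^{j\nu\alpha}\,\mathbb P(V_{k,j})^{1-2/p}+\sum_{l\ge j}2^{l\nu\alpha}\,\mathbb P(V_{k,l}\cap A_l^c)^{1-2/p}\Big)\\&\le\Lambda\,\|\delta_{jk}\|_{(p)}^{1+\alpha}\,2^{j\nu\alpha}\,w_k^{1-2/p}.\end{aligned}$$
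By (5.11), the right-hand side of (5.12) is at most
$$Cn^{-(1+\alpha)\kappa}\sum_{j\ge1}j^42^{-j\varsigma}\sum_{k\in\mathbb Z^d}e^{C(1+|k|)}\,w_k^{1-2/p-2\kappa}.$$
Both series converge by (5.10), and (2.4) completes the proof. ∎

### 5.4 Reduction of the lower bounds

We use a hypercube prior as in Assouad's method (Tsybakov [21]). The excess risk is not additive over the coordinates of the hypercube, so we flip many coordinates at once. Minimax risks are nonincreasing in $n$, so it suffices to consider large $n$.

Let $\bar s\in\{\gamma,s\}$ and $h:=1/\lceil n^{1/(2\bar s+d)}\rceil$. Divide $\Omega=[2,3]\times[0,1]^{d-1}$ into $h^{-d}$ cubes $Q_j$ of side $h$. Fix a nonzero $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$, and let $\chi_j$ be its copy rescaled to $Q_j$. For unit vectors $u_j$, signs $\sigma_j$ and $\epsilon\in(0,1]$, put
$$f_j:=\epsilon h^{\bar s}\chi_ju_j,\qquad f_\sigma:=\sum_j\sigma_jf_j.$$
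Then $\|f_\sigma\|_{C^s}\vee\|f_\sigma\|_{C^{\bar s}}\le C\epsilon$. Let $a^0$ be a vector field with $\|a^0\|_{C^s}\vee\|a^0\|_{C^\gamma}\le R'$ for a fixed $R'<R$. We consider two families:

- **(A)** $\bar s=\gamma$, $\ a=a^0+f_\sigma$, $\ m=0$.
- **(B)** $\bar s=s$, $\ a=a^0$, $\ m=f_\sigma$.

For small $\epsilon$, both lie in $\mathcal B$. Put $\ell^0:=\int_0^Ta^0(X_t)\cdot dX_t$ and $I_j:=\int_0^Tf_j(X_t)\cdot dX_t$. By (2.1),
$$\ell_\sigma=\ell^0+\sum_j\sigma_jZ_j,\qquad Z_j:=\begin{cases}I_j&\text{in (A)},\\-\int_0^T(a^0\cdot f_j)(X_t)\,dt&\text{in (B)}.\end{cases}$$
Define $S:=\sum_jZ_j^2$ and $S_I:=\sum_jI_j^2$.

**Lemma 5.3.** If $\epsilon$ is a sufficiently small constant, then in either family every classifier $\Phi_n$ based on $\mathcal S_n$ satisfies
$$\max_\sigma\mathbb E_{\mathcal S_n}\big[\mathcal E_\sigma(\Phi_n)\big]\ge c\,\mathbb E_{\mathbb W}\Big[\sqrt S\ \mathbf 1\big(|\ell^0|\le\sqrt S/8,\ S_I\le T+1\big)\Big].$$
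The constants $\epsilon$ and $c$ do not depend on $n$, $a^0$ or the vectors $u_j$.

*Proof.* Give $\sigma$ the uniform prior. The drifts have the form $b_i^0+c_if_\sigma$, with $b^0_i=\pm a^0/2$ and $|c_i|\le1$. The $f_j$ have disjoint supports. Hence the likelihood of the sample $(X^u,Y^u)_{u\le n}$ is proportional to $\exp(\sum_j\sigma_jL_j)$, where
$$L_j:=\sum_{u=1}^nc_{Y^u}\int_0^Tf_j(X_t^u)\cdot\big(dX^u_t-b^0_{Y^u}(X^u_t)\,dt\big).$$
By Lemma 6.1, the occupation densities on $[0,T]$ are bounded on $\Omega$. Thus
$$\mathbb E\sum_u\int_0^T|f_j(X^u_t)|^2dt\le Cn\epsilon^2h^{2\bar s+d}\le C\epsilon^2.$$
The Itô isometry gives $\mathbb E|L_j|\le C\epsilon$. We choose $\epsilon$ so that this is at most $2^{-12}$.

Given the sample, the $\sigma_j$ are independent with means $\tanh L_j$. We realise this law as follows. Independently over $j$, put $j$ into a set $J$ with probability $1-|\tanh L_j|$. For $j\in J$, let $\sigma_j$ be a fair sign. For $j\notin J$, let $\sigma_j=\operatorname{sign}L_j$.

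Let $\bar\sigma$ be obtained from $\sigma$ by flipping the signs in $J$. Then $(\mathcal S_n,\sigma)$ and $(\mathcal S_n,\bar\sigma)$ have the same law, and $\mathbb P(j\notin J)\le2^{-12}$.

Fix a test path with $S>0$, $|\ell^0|\le\sqrt S/8$ and $S_I\le T+1$. Put
$$V:=\sum_{j\in J}\sigma_jZ_j,\qquad\mu:=\sum_{j\notin J}\sigma_jZ_j,$$
so that $\ell_\sigma=\ell^0+\mu+V$ and $\ell_{\bar\sigma}=\ell^0+\mu-V$. We have $\mathbb E(\mu+V)^2=S$ and $\mathbb E[\mu V]=0$. Therefore
$$\mathbb EV^2\ge(1-2^{-12})S,\qquad\mathbb EV^4\le3S^2,\qquad\mathbb E\mu^2\le2^{-12}S.$$
The Paley–Zygmund inequality gives $\mathbb P(|V|\ge\sqrt S/2)\ge1/12$. Chebyshev's inequality gives $\mathbb P(|\mu|>\sqrt S/8)\le1/64$. It also shows that each of $|\sum_j\sigma_jI_j|$ and $|\sum_j\bar\sigma_jI_j|$ exceeds $\sqrt{128(T+1)}$ with probability at most $1/128$.

Consequently, with probability at least $1/20$, both of the following hold:

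- The numbers $\ell_\sigma$ and $\ell_{\bar\sigma}$ have opposite signs and modulus at least $\sqrt S/4$.
- For both sign vectors, $\sqrt{p_{b_0}p_{b_1}}\ge\exp\big(\int_0^Tm(X_t)\cdot dX_t-R^2T/2\big)\ge c$.

On this event, $\Phi_n$ disagrees at the test path with one of the two Bayes rules. Moreover, for both sign vectors,
$$|p_{b_1}-p_{b_0}|\ge\sqrt{p_{b_0}p_{b_1}}\,|\ell|\ge c\sqrt S.$$
The Bayes risk equals $\frac12\mathbb E[\mathcal E_\sigma(\Phi_n)+\mathcal E_{\bar\sigma}(\Phi_n)]$. Integrating over the test path in (2.2) proves the lemma. ∎

### 5.5 Proof of the lower bounds

We fix $\epsilon$ and work under $\mathbb W$. Let
$$O:=\int_0^T\sum_j\chi_j^2(X_t)\,dt\le T,$$
and let $\mathcal N$ be the number of cubes $Q_j$ visited by the path. Then
$$S_I=\epsilon^2h^{2\bar s}(O+\mathcal R)\ \text{ with }\ \mathbb E\mathcal R^2\le Ch,\qquad\text{and}\qquad\mathbb E\mathcal N\le Ch^{-2}\ \text{ if }d\ge3.\tag{5.13}$$

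To see the first statement, note that $\mathcal R=\sum_j(\tilde I_j^2-\langle\tilde I_j\rangle)$, where $\tilde I_j=\int_0^T\chi_j(X_t)u_j\cdot dX_t$. The summands are orthogonal, because the supports are disjoint. By the BDG inequality and Kac's bound as in (5.6), each has second moment at most $Ch^{2d}\omega(h)$. Their sum is at most $Ch^d\omega(h)\le Ch$. The second statement holds because Brownian motion in dimension $d\ge3$ hits $Q_j$ with probability at most $Ch^{d-2}$.

The same bounds hold for the functionals computed on $[0,T/2]$, which we mark with a prime. In family (B), the Cauchy–Schwarz inequality gives
$$\sqrt S\ge\mathcal N^{-1/2}\sum_j|Z_j|\qquad\text{whenever }\mathcal N\ge1.\tag{5.14}$$

*Proof of the lower bound in Theorem 3.6.* Choose $a_0\in(0,R)$ with $a_0^{-q}\int e^{-|x|}dx<M$. Let $e_1$ be the first coordinate vector, and take $a^0=a_0e_1$ and $u_j=e_1$. For small $\epsilon$, both families lie in $\mathcal B_{q,M}$, and $\ell^0=a_0X_T^1$. We use family (A) in every dimension and family (B) when $d\ge3$.

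We have $\int\sum_j\chi_j^2=\int\chi^2$, and the heat kernel is bounded below on compact subsets of $(0,T]\times\mathbb R^d$. Hence $\mathbb E[O'\mathbf 1(|X^1_{T/2}|\le1)]\ge c$. Since $O'\le T$, there is $c_1\in(0,1)$ with
$$\mathbb W\big(|X^1_{T/2}|\le1,\ O'\ge c_1\big)\ge c_1.$$
Remove from this event the set $\{|\mathcal R'|>c_1/2\}$. In family (B), also remove $\{\mathcal N'>C_1h^{-2}\}$ for a large constant $C_1$. By (5.13), for large $n$ there remains an event $E\in\mathcal F_{T/2}$ of probability at least $c_1/2$.

On $E$ we have $S_I'\le T+1$ and $\sqrt{S'}\ge r$, where
$$r=c\,h^\gamma\ \text{ in (A)},\qquad r=c\,h^{s+1}\ \text{ in (B)}.$$
In (A), this follows from $S'=S'_I$ and (5.13). In (B), it follows from (5.14) and $\sum_j|Z'_j|\ge a_0\epsilon h^sO'$.

Now consider the event
$$E':=\Big\{\max_{T/2\le t\le T}X_t^1<2,\ \ |X_T^1|\le\frac r{8a_0}\Big\}.$$
The transition density at time $T/2$ of scalar Brownian motion killed at $2$ is bounded below on $[-1,1]^2$. Thus $\mathbb W(E'\mid\mathcal F_{T/2})\ge cr$ on $E$.

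On $E\cap E'$, the path avoids $\Omega$ after time $T/2$. So $S=S'$, $S_I=S'_I$ and $|\ell^0|\le\sqrt S/8$. Lemma 5.3 gives the lower bound $cr^2$. This is $c\,n^{-2\gamma/(2\gamma+d)}$ in (A) and $c\,n^{-2(s+1)/(2s+d)}$ in (B). When $d\le2$, the first bound already equals $c\,n^{-2\kappa}$. ∎

*Proof of Proposition 3.7.* Use family (B) with $a^0=a_0e_1$, in any dimension, together with the coupling in the proof of Lemma 5.3. The Bayes risk of any estimator is at least
$$\tfrac14\,\mathbb E\|f_\sigma-f_{\bar\sigma}\|_2^2=\mathbb E\sum_{j\in J}\|f_j\|_2^2\ge\tfrac12\epsilon^2h^{2s}\|\chi\|_2^2.\qquad∎$$

*Proof of the lower bounds in Theorem 4.1.* First use family (A) with $u_j=e_1$. Take a smooth field $a^0$ that vanishes for $|x|\le d+3$ and equals $a_0e_1$ for $|x|\ge d+4$, with $a_0$ small.

Let $E$ be the event that the path stays in the open ball of radius $d+3$, which contains $\Omega$. On $E$ we have $\ell^0=0$. The killed heat kernel is positive, so $\mathbb E[O\mathbf 1_E]\ge c$. As before, (5.13) shows that $\sqrt S\ge ch^\gamma$ and $S_I\le T+1$ on a subset of $E$ whose probability is bounded below. Lemma 5.3 gives the bound $c\,n^{-\gamma/(2\gamma+d)}$. This proves the first regime and the last assertion of the theorem.

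In the second regime we have $d\ge3$, and we use family (B). We choose $a^0$ to be the gradient of a harmonic function that is very small where the path starts and ends. Let $L:=\lceil\log n\rceil$ and
$$v(x):=L^{-1}e^{L(x_1-3)}\cos(Lx_2),\qquad a^0(x):=\lambda\,\vartheta\big(L(x_1-3)\big)\nabla v(x),\qquad\lambda:=c_0L^{-\lceil\gamma\rceil}.$$
Here $\vartheta$ is smooth, equal to $1$ on $(-\infty,0]$ and equal to $0$ on $[1,\infty)$. For a small constant $c_0$, the norms $\|a^0\|_{C^s}$ and $\|a^0\|_{C^\gamma}$ are at most $R/2$.

On $\{x_1\le3\}$ we have $|a^0|=\lambda e^{L(x_1-3)}$, and the direction of $a^0$ is $L$-Lipschitz. Let $u_j$ be this direction at the centre of $Q_j$. Since $Lh\to0$, we have $a^0\cdot u_j\ge|a^0|/2$ on $Q_j$ for large $n$.

Let $O^*$ be the part of $O$ accumulated in the slab $\{1/L\le3-x_1\le3/L\}$. Then $\sum_j|Z_j|\ge c\lambda h^sO^*$. Consider the event
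$$E:=\Big\{\max_{t\le T}X_t^1<3,\ X^1_T\le2\Big\}.$$
Since $v$ is harmonic, on $E$ we have $\ell^0=\lambda(v(X_T)-v(0))$. Hence $|\ell^0|\le2\lambda/n$ on $E$.

For $t\in[T/4,T/2]$, the reflection principle gives two estimates on the part of the slab inside $\Omega$. The density at time $t$ of Brownian motion killed at $\{x_1=3\}$ is at least $c/L$ there. From each such point, the probability of surviving until time $T$ and ending in $\{x_1\le2\}$ is also at least $c/L$. The integral of $\sum_j\chi_j^2$ over the slab is at least $c/L$. Therefore $\mathbb E[O^*\mathbf 1_E]\ge cL^{-3}$.

Let $E':=E\cap\{\mathcal N\le h^{-2}L^4,\ S_I\le T+1\}$. By (5.13), $\mathbb W(E\setminus E')\le C(L^{-4}+h)$. Since $O^*\le T$, we still have $\mathbb E[O^*\mathbf 1_{E'}]\ge cL^{-3}$ for large $n$. By (5.14),
$$\mathbb E\big[\sqrt S\,\mathbf 1_{E'}\big]\ge c\lambda h^{s+1}L^{-5}.$$
Paths in $E'$ with $\sqrt S<8|\ell^0|$ contribute at most $16\lambda/n$ to this expectation. This is negligible, because $h^{s+1}\ge cn^{-1/2}$. Lemma 5.3 gives the bound $c\,n^{-(s+1)/(2s+d)}(\log n)^{-\lceil\gamma\rceil-5}$. ∎

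## 6 Appendix

In this section $b$ is a Borel drift with $|b|\le R$, and $\Gamma_t(x,y)$ is the transition density of the corresponding diffusion. Sharp bounds of the following type are due to Qian and Zheng (2002) [19]. We include a short proof of the form that we need.

**Lemma 6.1.** For $0<t\le T$, all $x$ and almost all $y$,
$$e^{-C(1+|x-y|)}\le(2\pi t)^{d/2}e^{|x-y|^2/(2t)}\,\Gamma_t(x,y)\le e^{C(1+|x-y|)}.$$
In particular, $\Gamma_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(4t)}$.

*Proof.* Let $X$ be a Brownian motion started at $x$. The middle expression is the conditional expectation of the Girsanov density on $[0,t]$, given $X_t=y$.

In the filtration enlarged by $X_t$, the process $X$ is a semimartingale (Protter [18], Chapter VI) with
$$dX_r=dB_r+\Big(\frac{X_t-x}t-\frac{\beta_r}{t-r}\Big)dr.$$
Here $B$ is a Brownian motion in the enlarged filtration, and $\beta_r=X_r-x-\frac rt(X_t-x)$ is a Brownian bridge independent of $X_t$. The logarithm of the Girsanov density therefore differs from $\int_0^tb(X_r)\cdot dB_r$ by at most
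$$R|X_t-x|+R\Theta+R^2T/2,\qquad\Theta:=\int_0^t\frac{|\beta_r|}{t-r}\,dr.$$
Minkowski's inequality gives $\|\Theta\|_{(p)}\le C\sqrt{pT}$ for all $p\ge1$. So every exponential moment of $\Theta$ is bounded uniformly in $t$. The same holds for the stochastic integral, conditionally on $X_t$. The Cauchy–Schwarz inequality gives the upper bound, and Jensen's inequality gives the lower bound. ∎

**Lemma 6.2.** Let $\bar\rho(y):=\int_{T/2}^T\Gamma_t(0,y)\,dt$.

(a) If $t\in[T/2,T]$ and $\operatorname{dist}(y,U_k)\le1$, then $\Gamma_t(0,y)\le\Lambda w_k$. There is $C_0=C_0(d,T,R)$ such that $\bar\rho\ge2e^{-C_0(1+|k|)}w_k$ on $U_k$.

(b) For $1<p<\infty$, we have $\|\nabla\bar\rho\|_{L^p(U_k)}\le\Lambda w_k$.

(c) For every cube $Q$ of side $h\le1$, we have $\sup_x\int_0^T\int_Q\Gamma_t(x,y)\,dy\,dt\le Ch^d\omega(h)$.

*Proof.* (a) Use Lemma 6.1 and $|y|^2=|k|^2+O(1+|k|)$. For the lower bound, integrate only over those $t$ with $T-t\le T/(2+2|y|)$. For these, $|y|^2/t\le|y|^2/T+|y|/T$.

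(b) Itô's formula shows that, in the sense of distributions,
$$\tfrac12\Delta\bar\rho=\operatorname{div}(b\bar\rho)+\Gamma_T(0,\cdot)-\Gamma_{T/2}(0,\cdot).$$
Let $\vartheta$ be a smooth cutoff, equal to one on $U_k$ and supported within distance one of $U_k$. Then $(1-\Delta)(\vartheta\bar\rho)=F_0+\operatorname{div}F$, where
$$F_0=\bar\rho\,(\vartheta+\Delta\vartheta+2b\cdot\nabla\vartheta)-2\vartheta\big(\Gamma_T-\Gamma_{T/2}\big)(0,\cdot),\qquad F=-2\bar\rho\,(\nabla\vartheta+\vartheta b).$$
By (a), $\|F_0\|_p+\|F\|_p\le\Lambda w_k$. Since $\vartheta\bar\rho=K*F_0+\operatorname{div}(K*F)$, the claim follows from (2.6).

(c) By Lemma 6.1, the integral is at most $C\int_0^T(1\wedge h^dt^{-d/2})\,dt\le Ch^d\omega(h)$. ∎

**Lemma 6.3.** Let $p>d\vee2$ and $0\le t<t+\tau\le T$. For deterministic $f\in L^p(\mathbb R^d;\mathbb R^d)$ and $g\in L^p(\mathbb R^d)$, under $\mathbb P_b$,
$$\Big\|\int_t^{t+\tau}f(X_r)\cdot dX_r-\int_t^{t+\tau}g(X_r)\,dr\Big\|_{(p)}\le C\tau^{(1-d/p)/2}\big(\|f\|_p+\|g\|_{-1,p}\big).$$

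*Proof.* By Lemma 6.1, $\|F(X_r)\|_{(p)}\le Cr^{-d/(2p)}\|F\|_p$ for every $F\in L^p$. The BDG and Minkowski inequalities then give
$$\Big\|\int_t^{t+\tau}f(X_r)\cdot dX_r\Big\|_{(p)}+\Big\|\int_t^{t+\tau}F(X_r)\,dr\Big\|_{(p)}\le C\tau^{(1-d/p)/2}\big(\|f\|_p+\|F\|_p\big).\tag{6.1}$$
By (6.1) and (2.7), we may assume that $g$ is smooth with compact support. Put $u:=K*g$, so that $g=u-\Delta u$. Itô's formula gives
$$\int_t^{t+\tau}g(X_r)\,dr=\int_t^{t+\tau}u(X_r)\,dr+2\int_t^{t+\tau}\nabla u(X_r)\cdot dX_r-2\big(u(X_{t+\tau})-u(X_t)\big).$$
The two integrals on the right are covered by (6.1). For the last term, combine Morrey's inequality $|u(x)-u(y)|\le C\|\nabla u\|_p|x-y|^{1-d/p}$ with $\|X_{t+\tau}-X_t\|_{(p)}\le C\sqrt\tau$. ∎
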